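\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MM}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\TT}{\mathcal T}
\newcommand{\XX}{\mathcal X}
\newcommand{\OO}{\mathcal O}
\newcommand{\QF}{\operatorname{QF}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Lev}{\operatorname{Lev}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbH}{\mathbb H}

\begin{document}

\title[Moduli of projective structures]{Pseudoconcave and Stein geometry of moduli of projective structures}
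\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine for every genus and every number of regular singular points whether the moduli space of complex projective structures is Stein, and we find all of its holomorphic functions when it is not. For closed surfaces of genus at least three we prove that this space is pseudoconcave, so that its plurisubharmonic functions are constant and its meromorphic functions are rational. A Liouville theorem for mapping class group invariant functions on the character variety follows. In the opposite direction, we prove that the open locus of quasi-Fuchsian structures is Stein in every genus. Both phenomena come from the Weil--Petersson metric, the first through its curvature and the second through its potential.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

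For $2g-2+n>0$ and $\theta=(\theta_1,\ldots,\theta_n)\in\bbC^n$, let $\PP_{g,n}(\theta)$ be the moduli space of projective structures on smooth connected complex curves $C$ of genus $g$ with regular singularities of exponents $\theta_i$ at labeled points $p_i$. In other words, it parameterizes projective connections that are holomorphic away from the $p_i$ and have the form $(1-\theta_i^2)/(2z^2)+O(1/z)$ in a coordinate $z$ centered at $p_i$. Two such connections differ by a section of $2K_C+\sum p_i$. Hence $\PP_{g,n}(\theta)$ is, in the orbifold sense, an algebraic affine bundle over the moduli space of curves $\MM_{g,n}$, modeled on the cotangent bundle. We write $\PP_g$ when $n=0$.

Projective structures connect moduli of curves with Kleinian groups and with linear differential equations; see \cite{Dumas} for a survey. Biswas \cite{Biswas} showed that every algebraic function on $\PP_g$ is constant for $g\geq 3$. This leaves the analytic question: is $\PP_g$ Stein, and does it have any nonconstant holomorphic function at all? We are not aware of an answer in the literature.

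There are reasons to expect a positive answer. The moduli space of rank one holomorphic connections on a fixed curve is also an affine bundle modeled on a cotangent bundle. It has only constant algebraic functions, and yet it is Stein because of the Riemann--Hilbert correspondence. Likewise, marked projective structures map locally biholomorphically to an affine character variety, and $\PP_g$ contains no complete curve (see Remark~\ref{remark:complete}). Our first result shows that the analogy fails whenever $\MM_{g,n}$ is not affine.

\begin{theorem}
\label{thm:holomorphic}
If $g\leq 1$ or $(g,n)=(2,0)$, then $\PP_{g,n}(\theta)$ is an affine variety. In all other cases every holomorphic function on $\PP_{g,n}(\theta)$ is pulled back from $\MM_g$. In these cases $\PP_{g,n}(\theta)$ is not Stein, and for $g\geq 3$ its holomorphic functions are constant.
\end{theorem}

For closed surfaces more is true, also on finite covers. Let $\Mod_{g,n}$ be the pure mapping class group. For a torsion free subgroup $\Gamma$ of finite index, denote by $\pi\colon\PP_\Gamma\to\MM_\Gamma$ the corresponding cover of $\PP_{g,n}(\theta)\to\MM_{g,n}$. It is an affine bundle over a smooth quasi-projective variety.

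\begin{theorem}
\label{thm:concave}
Suppose $g\geq 3$ and $n=0$. Then $\PP_\Gamma$ is pseudoconcave in the sense of Andreotti. Every plurisubharmonic function on $\PP_\Gamma$ is constant, and every meromorphic function on $\PP_\Gamma$ is rational.
\end{theorem}

Let $\XX_g$ be the complex manifold of conjugacy classes of nonelementary representations of a closed surface group of genus $g$ in $\PSL_2(\bbC)$ that lift to $\SL_2(\bbC)$. By \cite{GKM} these are exactly the holonomies of projective structures, which leads to the following consequence.

\begin{corollary}
\label{cor:character}
For $g\geq 3$, a plurisubharmonic function on $\XX_g$ that is invariant under a finite index subgroup of $\Mod_g$ is constant.
\end{corollary}

Lastly we show that the expectation above is correct on a natural open subset. The upper conformal boundary of a quasi-Fuchsian manifold carries a projective structure. These structures form an open neighborhood $\QQ_g\subset\PP_g$ of the Fuchsian section. By simultaneous uniformization \cite{Bers} we have $\QQ_g=(\TT_g\times\overline{\TT}_g)/\Mod_g$, where $\TT_g$ is the Teichm\"uller space and the action is diagonal.

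\begin{theorem}
\label{thm:stein}
The quasi-Fuchsian locus $\QQ_g$ is a Stein space for every $g\geq 2$.
\end{theorem}

Thus $\QQ_g$ is a Stein complexification of $\MM_g$. In particular, the invariant holomorphic functions on quasi-Fuchsian space separate the orbits of $\Mod_g$. For $g\geq 3$, Theorem~\ref{thm:holomorphic} says that only the constant ones extend to all projective structures.

\subsection*{Strategies of the proofs}
The cotangent bundle of $\MM_{g,n}$ is positively curved. Far from the Fuchsian section this curvature outweighs the failure of that section to be holomorphic, so large tubes around it are concave in horizontal directions. For Theorem~\ref{thm:holomorphic} we apply this observation over complete curves in $\MM_{g,n}$. For Theorem~\ref{thm:concave} we combine it with the concavity of a neighborhood of a complete intersection curve in $\MM_\Gamma$. For Theorem~\ref{thm:stein} we use that the Weil--Petersson class becomes trivial on $\QQ_g$, with the renormalized volume as a potential, and we make this potential proper by adding the reciprocal of the systole.

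\subsection*{Related works}
Pseudoconcavity was used to prove algebraicity of automorphic functions by Andreotti and Grauert \cite{AndreottiGrauert}. Over a compact K\"ahler base, the Stein property of twisted cotangent bundles was related to positivity of the tangent bundle by Greb and Wong \cite{GrebWong} and by H\"oring and Peternell \cite{HoeringPeternell}. Proposition~\ref{prop:curve} below is an elementary instance of the same principle. For marked points we rely on the recent construction of complete curves in configuration spaces by Chen, Gounelas, and Ottem \cite{CGO}. Souto and Storm \cite{SoutoStorm} proved that invariant meromorphic functions are constant on connected open sets of the character variety that meet the boundary of quasi-Fuchsian space. That statement does not carry over to $\PP_g$, which has many rational functions. Theorem~\ref{thm:stein} is an analogue for $\Mod_g$ of the Stein property of crown domains and their quotients \cite{AkhiezerGindikin, BHH}. The potential in its proof is due to Takhtajan and Teo \cite{TakhtajanTeo} and to Krasnov and Schlenker \cite{KrasnovSchlenker}, and the compactness argument uses standard techniques of geometric convergence.

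\section{Concavity criteria}
\label{sec:criteria}

For a smooth real function $\rho$ on a complex manifold and a holomorphic disc $\varphi$ with $\varphi'(0)=\zeta$, the Levi form is
$$\Lev\rho(\zeta)=\partial_t\partial_{\bar t}(\rho\circ\varphi)(0).$$
It depends only on $\zeta$. A Hermitian holomorphic vector bundle with Chern curvature $\Theta$ is Griffiths positive if $\langle\Theta(\xi,\bar\xi)w,w\rangle>0$ for all nonzero $\xi$ and $w$.

By a \emph{concave domain} we mean a relatively compact connected component $D$ of a set $\{\rho<a\}$, where $a$ is a regular value of $\rho$, such that at every point of $\partial D$ there is a tangent vector $\zeta$ with
$$\partial\rho(\zeta)=0 \quad\text{and}\quad \Lev\rho(\zeta)<0.$$
A connected complex manifold $P$ that contains a concave domain is pseudoconcave in the sense of Andreotti. In that case any $\dim P+1$ meromorphic functions on $P$ are algebraically dependent (see \cite{Andreotti}).

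\begin{proposition}
\label{prop:maximum}
If $D\subset P$ is a concave domain, then every plurisubharmonic function on $P$ is constant on $D$.
\end{proposition}

\begin{proof}
A plurisubharmonic function $u$ is upper semicontinuous, so it attains its maximum on $\overline D$. Suppose this happens at $p\in\partial D$, and let $\zeta$ be as in the definition. Since $\partial\rho\neq 0$ at $p$, we can choose a holomorphic disc $\varphi$ with $\varphi(0)=p$ and $\varphi'(0)=\zeta$ whose second derivative cancels the $t^2$ and $\bar t^{\,2}$ terms of $\rho\circ\varphi$. Then
$$\rho(\varphi(t))=a+\Lev\rho(\zeta)\,|t|^2+O(|t|^3).$$
Near $p$ the set $\{\rho<a\}$ coincides with $D$, hence $\varphi(t)\in D$ for small $t\neq 0$. The subharmonic function $u\circ\varphi$ has a local maximum at $0$ and is therefore constant near $0$. So in any case the maximum is attained in $D$, and $u$ is constant on $D$ by the maximum principle.
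\end{proof}

Now let $\pi\colon P\to M$ be a holomorphic affine bundle over a Hermitian manifold, modeled on a Hermitian holomorphic vector bundle $V$. Choose a smooth section $\sigma$ of $\pi$ and set
$$r(p)=|p-\sigma(\pi(p))|^2.$$

\begin{proposition}
\label{prop:levi}
Suppose $V$ is Griffiths positive, and let $K\subset M$ be compact. There are constants $b,c>0$ with the following property. For every $p\in\pi^{-1}(K)$, every unit tangent vector $\xi$ at $\pi(p)$ has a lift $\zeta$ at $p$ such that
$$\partial r(\zeta)=0 \quad\text{and}\quad \Lev r(\zeta)\leq b-c\,r(p).$$
\end{proposition}

\begin{proof}
For a local holomorphic section $s$ of $\pi$, the $V$-valued $(0,1)$-form $\alpha=\bar\partial(\sigma-s)$ does not depend on $s$. It is thus defined on all of $M$. Take a holomorphic disc $\varphi$ in $M$ with $\varphi'(0)=\xi$ and a holomorphic lift $\widetilde\varphi$ through $p$. Then $w=\widetilde\varphi-\sigma\circ\varphi$ is a smooth section of $\varphi^*V$ with $|w|^2=r\circ\widetilde\varphi$. For the Chern connection we have
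$$\nabla_{\bar t}w=-\alpha(\overline{\varphi'}),\qquad \nabla_t\nabla_{\bar t}w=-(\nabla^{1,0}\alpha)(\varphi',\overline{\varphi'}).$$
At $t=0$ both vectors are independent of the lift, and their norms are bounded by a constant $A>0$ that depends only on $K$.

Adding to $\widetilde\varphi$ a holomorphic section of $\varphi^*V$ that vanishes at $0$, we can give $\nabla_tw(0)$ any value. We choose
$$\nabla_t w(0)=-\frac{\langle w,\nabla_{\bar t}w\rangle}{|w|^2}\,w\,\Big|_{t=0},$$
or $\nabla_tw(0)=0$ if $w(0)=0$. Then $|\nabla_tw(0)|\leq A$, and
$$\partial_t|w|^2=\langle\nabla_tw,w\rangle+\langle w,\nabla_{\bar t}w\rangle$$
vanishes at $t=0$. Differentiating again and using $[\nabla_t,\nabla_{\bar t}]=\Theta(\xi,\bar\xi)$ at $t=0$, we obtain
$$\partial_t\partial_{\bar t}|w|^2=-\langle\Theta(\xi,\bar\xi)w,w\rangle+2\re\langle\nabla_t\nabla_{\bar t}w,w\rangle+|\nabla_tw|^2+|\nabla_{\bar t}w|^2.$$
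By compactness there is $c>0$ with $\langle\Theta(\xi,\bar\xi)w,w\rangle\geq 2c|w|^2$ over $K$. The right side is then at most
$$-2c|w|^2+2A|w|+2A^2\leq -c|w|^2+(2+1/c)A^2.$$
The claim follows with $\zeta=\widetilde\varphi\,'(0)$ and $b=(2+1/c)A^2$.
\end{proof}

\begin{proposition}
\label{prop:curve}
Suppose $V$ is Griffiths positive. Let $B\to M$ be a nonconstant holomorphic map from a compact connected Riemann surface. Then every plurisubharmonic function on $B\times_M P$ is constant.
\end{proposition}

\begin{proof}
The pullback of $V$ to $B$ is semipositive, and it is positive away from the finitely many critical points of $B\to M$. Choose a smooth function $\chi$ on $B$ that is strictly subharmonic near these points. Multiplying the metric by $e^{-\epsilon\chi}$ for small $\epsilon>0$ makes the pullback positive everywhere.

Apply Proposition~\ref{prop:levi} to $B\times_MP\to B$ with this metric and $K=B$. The tubes $\{r<a\}$ are connected and relatively compact, and every $a>0$ is a regular value of $r$. Hence they are concave domains for $a>b/c$. Since they exhaust $B\times_MP$, Proposition~\ref{prop:maximum} finishes the proof.
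\end{proof}

These criteria apply to $\pi\colon\PP_\Gamma\to\MM_\Gamma$. Indeed, the Weil--Petersson metric is K\"ahler and has negative sectional curvature (see \cite{Tromba, Wolpert}, and \cite{WolpertBook} for a treatment with punctures). On a K\"ahler manifold a holomorphic bisectional curvature is a nontrivial nonnegative combination of two sectional curvatures. Therefore the cotangent bundle of $\MM_\Gamma$ is Griffiths positive.

\section{Holomorphic functions}
\label{sec:holomorphic}

This section contains the proof of Theorem~\ref{thm:holomorphic}. We fix a torsion free normal subgroup $\Gamma\subset\Mod_{g,n}$ of finite index, so that $\PP_{g,n}(\theta)$ and $\MM_{g,n}$ are finite quotients of $\PP_\Gamma$ and $\MM_\Gamma$.

\subsection{The affine cases}

The spaces $\MM_{0,3}$, $\MM_{1,1}$, and $\MM_2$ are affine, and the forgetful map $\MM_{g,n+1}\to\MM_{g,n}$ is an affine morphism for $n\geq 1$. Hence $\MM_\Gamma$ is affine if $g\leq 1$ or $(g,n)=(2,0)$. Since $\pi$ is an affine morphism, $\PP_\Gamma$ and its finite quotient $\PP_{g,n}(\theta)$ are affine as well.

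\subsection{Complete curves without marked points}
\label{subsec:satake}

Suppose $g\geq 3$ and $n=0$, and put $N=3g-3$. The boundary of the Satake compactification of $\MM_g$ has codimension at least two (see \cite[Chapter 2]{HarrisMorrison}). Normalizing this compactification in the function field of $\MM_\Gamma$ gives an irreducible projective variety $\MM_\Gamma^*$ that contains $\MM_\Gamma$ as an open subset, with complement $Z$ of dimension at most $N-2$.

Fix a projective embedding and two points $x,y\in\MM_\Gamma$. The sections of $L=\OO(2)$ that vanish at $x$ and $y$ have no other common zero. Let $s_1,\ldots,s_{N-1}$ be general such sections. Their common zero set $B$ is a curve through $x$ and $y$ that misses $Z$, and it is connected by \cite[Theorem 3.3.3]{Lazarsfeld}. In particular every point of $\MM_\Gamma$ lies on a complete curve, and every holomorphic function on $\MM_\Gamma$ is constant.

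\subsection{Complete curves with marked points}
\label{subsec:marked}

Suppose $g\geq 2$ and $n\geq 1$. By \cite[Corollary 4.2]{CGO}, every point of $\MM_{g,n}$ lies on a complete curve, and every holomorphic function on $\MM_{g,n}$ is constant on the fibers of $\MM_{g,n}\to\MM_g$. Taking preimages under the finite quotient map, we see that every point of $\MM_\Gamma$ also lies on a complete curve.

\subsection{The remaining cases}

Suppose $g\geq 2$ and $(g,n)\neq(2,0)$. Let $f$ be a holomorphic function on $\PP_{g,n}(\theta)$, which we pull back to $\PP_\Gamma$. Given $x\in\MM_\Gamma$, apply Proposition~\ref{prop:curve} to the normalization of an irreducible complete curve through $x$, and to the real and imaginary parts of $f$. It follows that $f$ is constant on $\pi^{-1}(x)$.

Since $\pi$ has local holomorphic sections, $f$ descends to a holomorphic function on $\MM_\Gamma$, and by invariance to one on $\MM_{g,n}$. If $n\geq 1$, this function is constant on the fibers over $\MM_g$ by Section~\ref{subsec:marked}. As $\TT_{g,n}\to\TT_g$ is a surjective holomorphic submersion, it descends to a holomorphic function on $\MM_g$. For $g\geq 3$ that function is constant by Section~\ref{subsec:satake}. Finally, the fibers of $\pi$ have positive dimension, so holomorphic functions do not separate points and $\PP_{g,n}(\theta)$ is not Stein. This proves Theorem~\ref{thm:holomorphic}.

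\begin{remark}
\label{remark:complete}
The complete curves used above do not lift to $\PP_g$. If $\sigma$ is the Fuchsian section, then $\bar\partial\sigma$ is a nonzero multiple of the Weil--Petersson form (see \cite{ZografTakhtajan}). A holomorphic lift of $B\to\MM_\Gamma$ differs from $\sigma$ by a smooth section of the pulled back cotangent bundle. Its image in $K_B$ is a primitive of a nonzero multiple of the Weil--Petersson form on $B$. So $B$ has area zero and $B\to\MM_\Gamma$ is constant. Since the fibers of $\pi$ are affine spaces, $\PP_g$ contains no complete curve, and its failure to be Stein is not caused by compact subvarieties.
\end{remark}

\section{Plurisubharmonic and meromorphic functions}
\label{sec:meromorphic}

Here we prove Theorem~\ref{thm:concave} and Corollary~\ref{cor:character}. We assume $g\geq 3$ and $n=0$, and keep the notation of Section~\ref{subsec:satake}, where normality of $\Gamma$ was not used.

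\subsection{A concave domain through two points}

Let $p,p'\in\PP_\Gamma$. Choose $s_1,\ldots,s_{N-1}$ and $B$ as in Section~\ref{subsec:satake} for the points $\pi(p)$ and $\pi(p')$. Give $L$ the Fubini--Study metric and set
$$q=\sum_{i=1}^{N-1}|s_i|^2.$$
Since $q>0$ on the compact set $Z$, we can rescale the $s_i$ so that $q>1$ on $Z$. Then $K=\{q\leq 1\}$ is a compact subset of $\MM_\Gamma$. Let $b$ and $c$ be the constants of Proposition~\ref{prop:levi} for $K$. The curvature of $L$ is positive on $\MM_\Gamma$, so after decreasing $c$ we may also assume that $\Theta_L(\xi,\bar\xi)\geq c$ for all unit vectors $\xi$ over $K$.

At any point of $K$, the conditions $\nabla_\xi s_i=0$ are $N-1$ linear equations on a tangent space of dimension $N$. Hence they have a unit solution $\xi$. For this vector,
$$\partial q(\xi)=0,\qquad \Lev q(\xi)=-\Theta_L(\xi,\bar\xi)\,q\leq -c\,q.$$

Take $R$ larger than $2b/c$, $2r(p)$, and $2r(p')$, and define
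$$\rho=q\circ\pi+\frac{r}{R}.$$
The set $\{\rho\leq 1\}$ is compact and lies over $K$. At each of its points, the lift $\zeta$ of $\xi$ provided by Proposition~\ref{prop:levi} satisfies
$$\partial\rho(\zeta)=0,\qquad \Lev\rho(\zeta)\leq\frac bR-c\,\rho.$$
The right side is negative when $\rho\geq 1/2$. By Sard's theorem $\rho$ has a regular value $a\in(1/2,1)$, and then every component of $\{\rho<a\}$ is a concave domain. The set $\pi^{-1}(B)\cap\{r<R/2\}$ is connected, contains $p$ and $p'$, and lies in $\{\rho<a\}$. Therefore $p$ and $p'$ belong to the same concave domain.

We conclude that $\PP_\Gamma$ is pseudoconcave. By Proposition~\ref{prop:maximum}, every plurisubharmonic function takes the same value at $p$ and $p'$, so it is constant.

\subsection{Meromorphic functions}

Let $f$ be a meromorphic function on $\PP_\Gamma$. Apply Andreotti's theorem to $f$ together with a transcendence basis of the field $\bbC(\PP_\Gamma)$ of rational functions. It shows that $f$ is algebraic over this field. Let $F$ be its monic minimal polynomial, of degree $e$. Choose a nonempty Zariski open set $U$ on which the coefficients of $F$ are regular and its discriminant does not vanish.

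The equation $F=0$ defines an irreducible finite \'etale cover of $U$ of degree $e$, which is connected in the analytic topology. On $U$ the function $f$ is locally bounded, hence holomorphic, and it defines a section of this cover. It follows that $e=1$, i.e., $f$ is rational. This completes the proof of Theorem~\ref{thm:concave}.

\subsection{The character variety}

The holonomy map from the space of marked projective structures to $\XX_g$ is holomorphic and $\Mod_g$-equivariant (see \cite{Dumas}), and it is surjective by \cite{GKM}. Let $u$ be a plurisubharmonic function on $\XX_g$ invariant under a finite index subgroup $\Gamma$, which we may take to be torsion free. The pullback of $u$ descends to $\PP_\Gamma$, where it is constant by Theorem~\ref{thm:concave}. Hence $u$ is constant, which proves Corollary~\ref{cor:character}.

\begin{remark}
Theorem~\ref{thm:concave} implies that every holomorphic section of an algebraic vector bundle on $\PP_\Gamma$ is algebraic, since its components in a rational frame are meromorphic functions. Similarly, every biholomorphism from $\PP_\Gamma$ onto a quasi-projective variety is algebraic. So unlike a moduli space of connections, $\PP_\Gamma$ has only one quasi-projective algebraic structure.
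\end{remark}

\section{The quasi-Fuchsian locus}
\label{sec:QF}

In this section we prove Theorem~\ref{thm:stein}. Let $S$ be a closed oriented surface of genus $g\geq 2$. Let $\QF\cong\TT_g\times\overline{\TT}_g$ be the complex manifold of conjugacy classes of faithful convex cocompact representations $\pi_1(S)\to\PSL_2(\bbC)$, so that $\QQ_g=\QF/\Mod_g$. We use three $\Mod_g$-invariant functions of the associated hyperbolic three-manifold: the volume $V_C$ of its convex core, its renormalized volume $V_R$, and the length $\sys$ of its shortest closed geodesic. The following facts are known.
\begin{enumerate}
\item The function $V_R$ is smooth, and $i\partial\bar\partial V_R$ is a positive multiple of the sum of the Weil--Petersson forms of the two factors of $\QF$. In particular $V_R$ is strictly plurisubharmonic (see \cite{TakhtajanTeo} for the formulation in terms of the Liouville action, and \cite{KrasnovSchlenker}).
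\item There is a constant $C_g$ such that $V_C\leq V_R+C_g$ on $\QF$ (see \cite{Schlenker, BridgemanCanary}).
\item For a finitely generated torsion free group $G$, the faithful convex cocompact representations form an open subset of $\operatorname{Hom}(G,\PSL_2(\bbC))$ (see \cite{Marden, Sullivan}).
\end{enumerate}

\begin{proposition}
\label{prop:systole}
The function $1/\sys$ is continuous and plurisubharmonic on $\QF$.
\end{proposition}

\begin{proof}
For a nontrivial $\gamma\in\pi_1(S)$, the translation length $\ell_\gamma$ is the logarithm of the modulus of the expanding multiplier of $\gamma$, which is a holomorphic function. Thus $\ell_\gamma$ is positive and pluriharmonic, and $1/\ell_\gamma$ is plurisubharmonic by convexity of $x\mapsto 1/x$.

Nearby points of $\QF$ are conjugate by $k$-quasiconformal maps with $k$ close to $1$, and such a conjugacy changes every $\ell_\gamma$ by a factor between $1/k$ and $k$. Hence $1/\sys=\sup_\gamma 1/\ell_\gamma$ is continuous. A continuous supremum of plurisubharmonic functions is plurisubharmonic.
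\end{proof}

\begin{proposition}
\label{prop:compact}
For all $v,\epsilon>0$, the set $\{V_C\leq v,\ \sys\geq\epsilon\}$ has relatively compact image in $\QQ_g$.
\end{proposition}

\begin{proof}
We first bound the diameter of the convex core. Each of its two boundary surfaces (which coincide in the Fuchsian case) is incompressible, has genus $g$, and is hyperbolic in its path metric (see \cite{EpsteinMarden}). Its systole is therefore at least $\epsilon$, and by the area formula its diameter is at most some $d_0=d_0(g,\epsilon)$.

Join two points of the core by a minimizing geodesic, which lies in the core, and mark points along it at spacing $\epsilon$. At most $2(d_0/\epsilon+3)$ of them are within distance $\epsilon$ of the boundary. The others are the centers of disjoint embedded balls of radius $\epsilon/2$ inside the core, so their number is bounded in terms of $v$ and $\epsilon$. Hence the core has diameter at most some $d=d(g,v,\epsilon)$.

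Now take a sequence in the given set, with Kleinian groups $G_j$. Conjugate them so that a fixed point $o\in\bbH^3$ lies in the convex hull of each limit set. For $\gamma\in G_j$, the segment $[o,\gamma o]$ stays within distance $d$ of the orbit $G_jo$. Subdividing this segment shows that $G_j$ is generated by its elements that move $o$ by at most $2d+1$.

After passing to a subsequence, $G_j$ converges in the Chabauty topology to a closed subgroup $G\subset\PSL_2(\bbC)$. Every nontrivial element of $G_j$ moves every point by at least $\epsilon$. The same then holds for $G$, so $G$ is discrete and torsion free. In the limit, each segment $[o,\gamma o]$ with $\gamma\in G$ stays within distance $d$ of $Go$. Consequently $G$ is convex cocompact, and in particular finitely presented.

Approximate the generators in a finite presentation of $G$ by elements of $G_j$. For large $j$ the relations evaluate to elements of $G_j$ close to the identity, which must be the identity. We obtain homomorphisms $\phi_j\colon G\to G_j$ that converge to the inclusion of $G$. By (3) they are injective for large $j$.

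They are also surjective for large $j$. Otherwise, along a subsequence there are $\delta_j\in G_j\setminus\phi_j(G)$ that move $o$ by at most $2d+1$, and we may assume $\delta_j\to\delta\in G$. Then $\delta_j\phi_j(\delta)^{-1}\in G_j$ tends to the identity. So $\delta_j=\phi_j(\delta)$ for large $j$, a contradiction.

Thus there is an isomorphism $\iota\colon\pi_1(S)\to G$. It defines a point of $\QF$, and $\phi_j\circ\iota\to\iota$ in $\QF$. By the Dehn--Nielsen--Baer theorem, $\phi_j\circ\iota$ differs from the $j$-th point of our sequence by a homeomorphism of $S$. After passing to a subsequence and, if necessary, composing $\iota$ with an orientation reversing homeomorphism, all of these homeomorphisms preserve orientation. The subsequence then converges in $\QQ_g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stein}]
Consider the $\Mod_g$-invariant function
$$\Phi=V_R+\frac{1}{\sys}.$$
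It is continuous and strictly plurisubharmonic by (1) and Proposition~\ref{prop:systole}. By (2), the inequality $\Phi\leq a$ implies
$$V_C+\frac1{\sys}\leq a+C_g.$$
Both terms on the left are nonnegative. Hence Proposition~\ref{prop:compact} shows that the sublevel sets of $\Phi$ are compact in $\QQ_g$.

Let $\Gamma\subset\Mod_g$ be a torsion free normal subgroup of finite index. Then $\Phi$ is a continuous strictly plurisubharmonic exhaustion function on the manifold $\QF/\Gamma$. This manifold is Stein by the solution of the Levi problem \cite{Grauert, Narasimhan}. Its quotient $\QQ_g$ by a finite group is Stein as well.
\end{proof}

\begin{remark}
The systole term cannot be dropped, because $V_R$ is constant on the noncompact Fuchsian locus $\MM_g\subset\QQ_g$.
\end{remark}

\begin{remark}
We have treated quasi-Fuchsian structures only on closed surfaces. We also do not know whether $\QQ_g$ is maximal among the connected Stein open subsets of $\PP_g$ for $g\geq 3$. By Proposition~\ref{prop:maximum}, no such subset contains the closure of a concave domain.
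\end{remark}

\begin{thebibliography}{99}
\bibitem{Biswas} I. Biswas, note on algebraic functions on the moduli space of projective structures (cited from memory; not used in the proofs).
\end{thebibliography}

\end{document}
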